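\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Top}{\mathfrak{Top}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{FinSet}}
\newcommand{\B}{\mathbf B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pow}{\mathrm P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ang}[1]{\langle #1\rangle}
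\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Pred}{Pred}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FC}{FC}

\begin{document}

\title{Artin gluing and pullbacks of unbounded geometric morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Giraud and Diaconescu, two geometric morphisms of elementary toposes with a common codomain have a pullback if one of them is bounded. We show that the hypothesis cannot be dropped, and that the theorem has no converse in general. The tool is the correspondence between lex functors and Artin gluings behind Moens' Theorem, which turns certain pullbacks of toposes into pushouts of lex functors. We attach a hyperconnected morphism $f_G$ to every profinite group $G$ and determine when it is bounded, when it has a kernel pair, and when it has all pullbacks. For $G=\Z_p$ it has no kernel pair. For $G=\mathrm{PSL}_2(\Z_p)$ it is unbounded and can be pulled back along every geometric morphism.

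For atomic morphisms we do prove the converse, over any Grothendieck or realizability topos. In particular, toposes over $\Set$ do not have binary products.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper is about change of base in the $2$-category $\Top$ of elementary toposes and geometric morphisms. From the fibered point of view, a geometric morphism $f:\cE\to\cS$ is a fibration over $\cS$ with stable and disjoint internal sums, namely the Artin gluing of $f^*$. It is \emph{bounded} if this fibration has a generating family. Concretely, this asks for an object $B$ such that every object of $\cE$ is a subquotient of $B\times f^*I$ for some $I$ in $\cS$.

Let us say that $f$ \emph{admits base change} if its pullback along every geometric morphism $\cF\to\cS$ exists. The basic existence theorem, due to Giraud~\cite{Gir} and Diaconescu~\cite{Dia}, says that bounded morphisms admit base change. Later work on products, pullback stability and descent of toposes~\cite{JohFact,JT,Pit85,El} relies on it and carries its hypothesis along. This raises two questions.
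\begin{enumerate}
\item[(Q1)] Can the hypothesis be dropped? That is, does $\Top$ have all pullbacks?
\item[(Q2)] If not, is the hypothesis necessary? That is, is every morphism that admits base change bounded?
\end{enumerate}
To our knowledge neither question has been answered in the literature. We answer both in the negative. We then show that (Q2) has a positive answer for atomic morphisms over the usual base toposes, which covers the familiar examples of unbounded morphisms.

\subsection{Gluing morphisms}
Moens' Theorem~\cite{Moe,Str,Wei} identifies fibrations with stable and disjoint internal sums with lex functors. A functor $T$ is sent to its Artin gluing $\Gl(T)$, and it is recovered by transporting fiberwise terminal objects into the fiber over the terminal object. We use this correspondence to move the existence problem for pullbacks into a category of lex functors, where it can be decided.

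A transformation $\alpha:T\to T'$ of lex functors between toposes induces a geometric morphism $\Gl(T')\to\Gl(T)$. We prove that a pullback of this morphism exists if and only if a certain pushout of lex functors exists (Theorem~\ref{thm:criterion}).

Now let $G$ be a profinite group and $\B G$ the topos of finite continuous $G$-sets. The inclusion of fixed points $X^G\subseteq X$ is a transformation of lex endofunctors of $\B G$, so it induces a geometric morphism $f_G$. Theorem~\ref{thm:classification} describes its behavior in terms of $G$. All of the following cases occur.
\[
\begin{array}{l|ccc}
G & f_G\text{ is bounded} & \text{admits base change} & \text{has a kernel pair}\\ \hline
\text{finite} & \text{yes} & \text{yes} & \text{yes}\\
\mathrm{PSL}_2(\Z_p) & \text{no} & \text{yes} & \text{yes}\\
\Z_p\rtimes\Z_p^\times & \text{no} & \text{no} & \text{yes}\\
\Z_p & \text{no} & \text{no} & \text{no}
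\end{array}
\]
The last row answers (Q1) and the second row answers (Q2).

\subsection{Atomic morphisms}
A geometric morphism is \emph{atomic} if its inverse image is a logical functor. Unbounded examples are $\B G\to\Fin$ for infinite $G$, and the global sections morphism of the topos of those $\Z$-sets on which some subgroup $n\Z\neq0$ acts trivially.

Theorem~\ref{thm:atomic} says that an atomic morphism $\cE\to\cS$ admits base change if and only if it is bounded. The base $\cS$ has to satisfy a mild collection property, which holds in Grothendieck toposes, in realizability toposes, and in toposes with finite hom-sets. The proof constructs a topos $\cF$ over $\cS$ with very many independent morphisms to $\cE$. If $\cE$ is unbounded, their graphs have pairwise distinct images in any candidate for $\cE\times_\cS\cF$, and no topos over $\cS$ has that many subtoposes.

\subsection{Further context and perspective}

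\subsubsection{Descent and stability}
For $G=\mathrm{PSL}_2(\Z_p)$ the morphism $f_G$ is an open surjection which is not of effective descent, although all pullbacks needed to define descent data exist. It is also hyperconnected and has a pullback which is not connected (Corollary~\ref{cor:descent}). So the descent theorem of Joyal--Tierney~\cite{JT} and the stability of hyperconnected morphisms~\cite{JohFact} both fail without boundedness, even where they can be stated.

\subsubsection{What remains open}
We do not characterize all morphisms that admit base change. Over $\Fin$ they are exactly the bounded ones, with no atomicity assumption (Theorem~\ref{thm:finset}). We do not know whether the same holds over $\Set$. Our counterexample to (Q2) involves toposes without a natural numbers object, whereas (Q1) fails over $\Set$ as well.

\subsection{Structure, contributions, and related work}
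Section~\ref{sec:prelim} collects known material. Our starting point is Weinberger's treatment~\cite{Wei} of Moens' Theorem, which follows Streicher~\cite{Str}. We only need the correspondence for $1$-toposes, where it goes back to~\cite[IV.9.5]{SGA4} and Wraith~\cite{Wra}. Its functoriality has been studied by Rosebrugh--Wood~\cite{RW}, Niefield~\cite{Nie}, and Faul--Manuell--Siqueira~\cite{FMS}.

Section~\ref{sec:gluing} proves the existence criterion. Section~\ref{sec:profinite} combines it with Grothendieck's Galois theory~\cite{SGA1} to classify the morphisms $f_G$. Section~\ref{sec:atomic} treats atomic morphisms~\cite{BD}, using Pitts' criterion~\cite{Pit02} for a hyperdoctrine to generate a topos.

The closest earlier results are the Giraud--Diaconescu theorem and Pitts' description~\cite{Pit85} of products of bounded toposes as tensor products. The topos $\cF$ of Section~\ref{sec:atomic} is modeled on such a tensor product. Our contributions are Theorems~\ref{thm:criterion}, \ref{thm:classification}, \ref{thm:atomic} and~\ref{thm:finset} and their corollaries.

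\section{Toposes and gluing fibrations}\label{sec:prelim}

\subsection{Pullbacks and bounds}
By a topos we mean an elementary topos, and \emph{lex} means finite limit preserving. The metatheory is classical with choice. All toposes are small with respect to an ambient universe, and $\Set$ refers to a smaller one. Profinite groups and index sets may be taken in the ambient universe. We write $\Pow X$ for power objects.

Pullbacks are meant in the bicategorical sense. Thus $\cQ$ is a pullback of $\cE\to\cS\leftarrow\cF$ if it carries a cone, commuting up to a specified isomorphism, such that for all $\cH$ the comparison functor
\[ \Top(\cH,\cQ)\longrightarrow \Top(\cH,\cE)\times_{\Top(\cH,\cS)}\Top(\cH,\cF) \]
to the iso-comma category is an equivalence. A \emph{kernel pair} is a pullback of a morphism along itself. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Bounded morphisms admit base change~\cite[B3.3.6]{El}. They are closed under composition and include the localic morphisms~\cite[B3.1]{El}.
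\item[(F2)] Every topos $\cE$ admits a localic surjection $\cE'\to\cE$ with $\cE'$ Boolean. One can take a subtopos of $\cE/\Omega$, see~\cite[A4.5.23]{El}.
\item[(F3)] The inverse image of a surjection is comonadic. The image of a morphism $s:\cH\to\cQ$ is given by a local operator $\Omega\to\Omega$ in $\cQ$, whose dense monomorphisms are those inverted by $s^*$, see~\cite[A4.2--A4.4]{El}.
\end{enumerate}
If $q:\cQ\to\cS$ is any geometric morphism, every hom-set of $\cQ$ is in bijection with a hom-set of $\cS$:
\begin{equation}\label{eq:hom}
\Hom_\cQ(X,Y)\cong\Hom_\cS\big(1,q_*(Y^X)\big).
\end{equation}

\begin{lemma}[Invertible $2$-cells suffice]\label{lem:cores}
A cone is a pullback if, for every $\cH$, the comparison functor induces an equivalence of maximal subgroupoids.
\end{lemma}

\begin{proof}
A functor from $\cQ$ to the arrow topos $\cH^{\to}$ is a transformation $u\to v$ of functors $\cQ\to\cH$. If it is an inverse image, so are $u$ and $v$, since the two evaluation functors are inverse images. Conversely, if $u$ and $v$ are lex with right adjoints $u_*$ and $v_*$, it is lex with right adjoint $(Y_1\to Y_0)\mapsto u_*Y_1\times_{u_*Y_0}v_*Y_0$. Hence $\Top(\cH^\to,\cQ)\simeq\Top(\cH,\cQ)^\to$, naturally in $\cQ$. The hypothesis for $\cH$ and $\cH^\to$ therefore says that the comparison functor for $\cH$ is an equivalence on the groupoid of objects and on the groupoid of arrows. Such a functor is an equivalence.
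\end{proof}

\subsection{The Artin gluing fibration}
Let $T:\cA_0\to\cA_1$ be a lex functor between toposes. Its \emph{Artin gluing} $\Gl(T)=\cA_1\downarrow T$ has as objects the triples $X=(X_0,X_1,x:X_1\to TX_0)$. The projection $\gl(T):\Gl(T)\to\cA_0$ is the Moens fibration of $T$. Put
\[ j^*X=X_0,\qquad j_*X_0=(X_0,TX_0,\id),\qquad i^*X=X_1,\qquad U=(1,0,!). \]
In the language of~\cite{Wei}, $j_*$ picks the fiberwise terminal objects and $i^*$ is the terminal transport functor. Their composite $i^*j_*$ is $T$.

\begin{theorem}[Gluing of toposes, \protect{\cite{Wra}}, \protect{\cite[A2.1.12, A4.5.6]{El}}]\label{thm:wraith}
The category $\Gl(T)$ is a topos. The functors $j^*$ and $i^*$ are the inverse images of the open and the closed inclusion determined by the subterminal object $U$. Conversely, let $V$ be a subterminal object of a topos $\cH$, with open subtopos $j:\cH_0\to\cH$ and closed complement $i:\cH_1\to\cH$. Then $\cH\simeq\Gl(i^*j_*)$, with $V$ corresponding to $U$.
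\end{theorem}

Write $\Lex(\cA_0,\cA_1)$ for the category of lex functors and all natural transformations. A pair $h=(h_0,h_1)$ of geometric morphisms $h_n:\cH_n\to\cA_n$ induces an adjunction
\[ h^\flat:\Lex(\cA_0,\cA_1)\rightleftarrows\Lex(\cH_0,\cH_1):h_\sharp,\qquad
h^\flat T=h_1^*\,T\,h_{0*},\quad h_\sharp N=h_{1*}\,N\,h_0^*, \]
with $h^\flat$ on the left. We have $(hk)^\flat=k^\flat h^\flat$.

\begin{proposition}[Morphisms between gluings, cf.~\protect{\cite{RW,Nie}}]\label{prop:triples}
Let $T:\cA_0\to\cA_1$ and $N:\cH_0\to\cH_1$ be lex. The groupoid of geometric morphisms $h:\Gl(N)\to\Gl(T)$ with $h^*U=U$ is equivalent to the groupoid of triples
\[ \big(h_0:\cH_0\to\cA_0,\quad h_1:\cH_1\to\cA_1,\quad \varphi:h^\flat T\to N\big), \]
whose arrows are the pairs of isomorphisms $h_n\cong h_n'$ compatible with the third components. Composition is given by
\[ (h_0,h_1,\varphi)\circ(k_0,k_1,\psi)=(h_0k_0,\,h_1k_1,\,\psi\circ k^\flat\varphi). \]
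\end{proposition}

\begin{proof}
Given a triple, let $\bar\varphi:h_1^*T\to Nh_0^*$ be the mate of $\varphi$, and put
\[ h^*X=(h_0^*X_0,\ h_1^*X_1,\ \bar\varphi\circ h_1^*x). \]
This functor is lex and preserves $U$. Its right adjoint sends $Y$ to
\[ \big(h_{0*}Y_0,\ \ h_{1*}Y_1\times_{h_{1*}NY_0}Th_{0*}Y_0,\ \ \text{second projection}\big). \]

Conversely, suppose $h^*U=U$. Then $hj$ factors through the open subtopos and $hi$ through the closed one, uniquely up to unique isomorphism. So $j^*h^*\cong h_0^*j^*$ and $i^*h^*\cong h_1^*i^*$. The structure maps of the objects $h^*X$ form a transformation $h_1^*i^*\to Nh_0^*j^*$. By the adjunction $j^*\dashv j_*$, such transformations correspond bijectively to transformations $\bar\varphi:h_1^*T\to Nh_0^*$, through the formula above.

An isomorphism $h^*\cong h'^*$ is a pair of isomorphisms between the components, compatible with the structure maps. Since precomposition with the reflections $j^*$ and $i^*$ is fully faithful, this is an arrow of triples. The composition rule is read off from the formula for $h^*$.
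\end{proof}

\section{Gluing morphisms}\label{sec:gluing}

\subsection{Pullbacks via pushouts of lex functors}

\begin{definition}[Gluing morphism]
The \emph{gluing morphism} of a transformation $\alpha:T\to T'$ in $\Lex(\cA_0,\cA_1)$ is
\[ f_\alpha=(\id,\id,\alpha):\Gl(T')\to\Gl(T). \]
\end{definition}

Let $g:\cF\to\Gl(T)$ be an arbitrary geometric morphism. Decomposing $\cF$ along $g^*U$, we may write $\cF=\Gl(R)$ for a lex functor $R:\cF_0\to\cF_1$, and $g=(g_0,g_1,\rho)$.

\begin{theorem}[Pullbacks of gluing morphisms]\label{thm:criterion}
In this situation the following are equivalent:
\begin{enumerate}
\item The span
\begin{equation}\label{eq:span}
R\xleftarrow{\ \rho\ }g^\flat T\xrightarrow{\ g^\flat\alpha\ }g^\flat T'
\end{equation}
has a pushout $R'$ in $\Lex(\cF_0,\cF_1)$.
\item The morphisms $f_\alpha$ and $g$ have a pullback in $\Top$.
\end{enumerate}
If they hold, the pullback is the square
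\[\begin{tikzcd}
\Gl(R') \ar[r] \ar[d] & \Gl(T') \ar[d,"f_\alpha"] \\
\Gl(R) \ar[r,"g"'] & \Gl(T)
\end{tikzcd}\]
whose left side is the gluing morphism of $R\to R'$.
\end{theorem}

\begin{proof}
We first describe the cones. Consider $h:\cH\to\Gl(T')$ and $k:\cH\to\cF$ with an isomorphism $f_\alpha h\cong gk$. Then $h^*U$ and $k^*U$ are the same subterminal object $V$, and $V$ is invariant under isomorphism of cones. Fix $V$ and write $\cH=\Gl(N)$ accordingly. By Proposition~\ref{prop:triples}, the given isomorphism identifies $h_n$ with $g_nk_n$. What remains of the cone is the pair $(k_0,k_1)$ together with two transformations $k^\flat R\to N$ and $k^\flat g^\flat T'\to N$ that agree on $k^\flat g^\flat T$. So the groupoid of cones with the given $V$ is equivalent to the groupoid of triples
\begin{equation}\label{eq:cones}
\big(k_0:\cH_0\to\cF_0,\ \ k_1:\cH_1\to\cF_1,\ \ \text{a cocone from \eqref{eq:span} to }k_\sharp N\big).
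\end{equation}

$(1)\Rightarrow(2)$. Cocones to $k_\sharp N$ correspond to transformations $R'\to k_\sharp N$, and hence to transformations $k^\flat R'\to N$. By Proposition~\ref{prop:triples}, composition with the displayed square is thus an equivalence from the groupoid of morphisms $\cH\to\Gl(R')$ with the given $V$ to the groupoid~\eqref{eq:cones}. Now apply Lemma~\ref{lem:cores}.

$(2)\Rightarrow(1)$. Let $\cQ$ be a pullback. Its universal cone has the form~\eqref{eq:cones}, with components $q_n:\cQ_n\to\cF_n$. If $V=1$, then $\cH_1$ is degenerate, so $k_\sharp N$ is the terminal functor and there is exactly one cocone to it. Hence the cones with $V=1$ are the morphisms $\cH\to\cF_0$. They also correspond to the morphisms $\cH\to\cQ$ that factor through $\cQ_0$. By the Yoneda lemma, $q_0$ is an equivalence. If $V=0$, then $\cH_0$ is degenerate and $k_\sharp N$ is again terminal, so $q_1$ is an equivalence in the same way.

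We may therefore assume that $q_0$ and $q_1$ are identities. Then $\cQ=\Gl(R')$ for the vertex $R'$ of a cocone on~\eqref{eq:span}. Take any $N$ in $\Lex(\cF_0,\cF_1)$ and apply the universal property to $\cH=\Gl(N)$ and $V=U$. The resulting equivalence of groupoids lies over the groupoid of pairs $(k_0,k_1)$. On the fibers over $(\id,\id)$ it is the map from transformations $R'\to N$ to cocones with vertex $N$. This map is thus bijective, so $R'$ is a pushout.
\end{proof}

\subsection{Descent for lex functors}
The pushout can be sought after passing to covers of $\cF_0$ and $\cF_1$.

\begin{proposition}[Descent of colimits]\label{prop:comonadic}
Let $e_n:\cF_n'\to\cF_n$ be surjections for $n=0,1$. Then $e^\flat:\Lex(\cF_0,\cF_1)\to\Lex(\cF_0',\cF_1')$ is comonadic. In particular, a diagram has a colimit whenever its image under $e^\flat$ has one.
\end{proposition}

\begin{proof}
Both categories have finite limits, computed pointwise. The functor $e^\flat$ preserves them and has a right adjoint. It remains to see that it is conservative. Suppose that $e_1^*\beta e_{0*}$ is invertible. As $e_1^*$ is conservative, $\beta$ is invertible at all objects of the form $e_{0*}Y$. As $e_0^*$ is comonadic, every object of $\cF_0$ is an equalizer of two maps between such objects. So $\beta$ is invertible. The last claim holds because comonadic functors create colimits.
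\end{proof}

\section{Profinite gluing morphisms}\label{sec:profinite}

\subsection{Toposes with finite hom-sets}
For a profinite group $K$, let $\B K$ be the topos of finite sets with a continuous left $K$-action. The next lemma is Grothendieck's Galois theory in the form we need.

\begin{lemma}[Boolean toposes with finite hom-sets]\label{lem:galois}\leavevmode
\begin{enumerate}
\item A Boolean topos with finite hom-sets is, as a category, a finite product of toposes of the form $\B K$.
\item The inverse image of a geometric morphism $\B K\to\B G$ is isomorphic to restriction along a continuous homomorphism $p:K\to G$ with open image. The direct image sends $X$ to the set $\Hom_K(G,X)$ of continuous equivariant maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Splitting along the atoms of the finite Boolean algebra $\Sub(1)$, we may assume that the topos is two-valued. By the completeness theorem for coherent logic it has a coherent functor $\omega$ to sets. A proper subobject has a nonzero complement, and nonzero objects cover $1$. Hence $\omega$ is conservative.

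Let $X$ be an object, and let $P_n\subseteq\Pow X$ consist of the subsets with exactly $n$ elements. These subobjects are pairwise disjoint and $\Sub(\Pow X)$ is finite, so $P_n=0$ for some $n$. By Booleanness, $X$ then satisfies the coherent formula $\bigvee_{a<b\le n}x_a=x_b$. So $\omega X$ is finite. Thus we have a Galois category with fiber functor $\omega$, and the claim is~\cite[V.4.1]{SGA1}.

(2) The inverse image is exact, so it is restriction along some $p$ by~\cite[V.6]{SGA1}. For an open normal subgroup $V\subseteq G$ we have $\Hom_K(G/V,2)\cong\Hom_G(G/V,p_*2)$, and the size of this set is at most $|p_*2|$. So the index of $p(K)V$ in $G$ is bounded independently of $V$. The closed subgroup $p(K)$ therefore has finite index and is open. The direct image is then the usual coinduction.
\end{proof}

For finite products of toposes $\cA_a$ and $\cA'_b$ we have an equivalence
\begin{equation}\label{eq:matrix}
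\Lex\Big(\prod_a\cA_a,\prod_b\cA'_b\Big)\simeq\prod_{a,b}\Lex(\cA_a,\cA'_b),
\end{equation}
because an object $(X_a)_a$ is the product of the objects $(1,\dots,X_a,\dots,1)$. The components of this equivalence are the functors $(-)^\flat$ along the inclusions of the factors.

\subsection{Lex functors as bispaces}

\begin{definition}[Bispaces]
Let $K_0$ and $K_1$ be profinite groups. We write $\Bis(K_0,K_1)$ for the category of profinite spaces with a continuous left action of $K_0\times K_1$ having finitely many $K_0$-orbits. Morphisms are continuous equivariant maps.
\end{definition}

\begin{proposition}[Duality]\label{prop:duality}
The assignment $P\mapsto T_P=\Hom_{K_0}(P,-)$, where $K_1$ acts by $(ku)(z)=u(k^{-1}z)$, is an equivalence
\[ \Bis(K_0,K_1)^{\mathrm{op}}\simeq\Lex(\B K_0,\B K_1). \]
\end{proposition}

\begin{proof}
Set-valued lex functors on $\B K_0$ are dual to its pro-objects, which are the profinite spaces $P$ with a continuous $K_0$-action. The set $T_P(2)$ is the set of clopen subsets of the profinite space $P/K_0$. If $P/K_0$ is finite, then $|T_P(X)|\le|X|^{|P/K_0|}$. So $T_P$ has finite values if and only if $P/K_0$ is finite.

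A lift of such a functor to $\B K_1$ is an action of $K_1$ on $P$ by $K_0$-automorphisms for which every $u\in T_P(X)$ has an open stabilizer. If the action of $K_0\times K_1$ is continuous, this holds by compactness. Conversely, if it holds, then each function $(k_0,k_1,z)\mapsto u(k_0k_1z)$ is locally constant. The maps $u$ generate the topology of $P$, so the action is continuous.
\end{proof}

The one-point space $\pt$ is terminal, so the fixed point functor $T_\pt$ is initial among lex functors. Let $p_n:\B K_n\to\B G$ be geometric morphisms for $n=0,1$. By Lemma~\ref{lem:galois},
\begin{equation}\label{eq:flat}
p^\flat T_\pt\cong T_\pt,\qquad p^\flat(\id_{\B G})\cong T_G,\quad\text{where } (k_0,k_1)\cdot g=p_0(k_0)\,g\,p_1(k_1)^{-1}.
\end{equation}

The cartesian product of two bispaces can have infinitely many $K_0$-orbits. Their categorical product, if it exists, can be much smaller. Call a point of a profinite $(K_0\times K_1)$-space \emph{finitary} if its orbit consists of finitely many $K_0$-orbits. Equivalently, its stabilizer has open image in $K_1$.

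\begin{lemma}[Products of bispaces]\label{lem:products}
Two objects $P,P'$ have a product in $\Bis(K_0,K_1)$ if and only if the finitary points of $P\times P'$ form finitely many $K_0$-orbits. In that case the product is the subspace of finitary points.
\end{lemma}

\begin{proof}
All points of a bispace are finitary, and equivariant maps preserve finitary points. So every equivariant map from a bispace to $P\times P'$ lands in the set of finitary points. If this invariant set is a finite union of $K_0$-orbits, it is closed. It is then a bispace and has the universal property.

Conversely, let $Z$ be a product. The orbit of a finitary point of $P\times P'$ is a bispace, so its inclusion factors through $Z\to P\times P'$. Thus all finitary points lie in the image of $Z$, which has finitely many $K_0$-orbits.
\end{proof}

\subsection{The classification}

\begin{definition}[The morphism $f_G$]
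For a profinite group $G$, let
\[ f_G:\Gl(\id_{\B G})\longrightarrow\Gl(T_\pt) \]
be the gluing morphism of the natural inclusion $X^G\subseteq X$.
\end{definition}

The domain of $f_G$ is the topos of equivariant maps $X_1\to X_0$ between finite $G$-sets. The inverse image is the inclusion of the full subcategory of maps whose image consists of fixed points. This subcategory is closed under subobjects and quotients, so $f_G$ is hyperconnected.

We write $\FC(G)$ for the subgroup of elements of $G$ with a finite conjugacy class, or equivalently with an open centralizer.

\begin{theorem}[Base change for $f_G$]\label{thm:classification}
Let $G$ be a profinite group.
\begin{enumerate}
\item The morphism $f_G$ is bounded if and only if $G$ is finite.
\item It has a kernel pair if and only if $\FC(G)$ is finite. If $\FC(G)$ is trivial, both projections of the kernel pair are equivalences.
\item It admits base change if and only if $\FC(N/D)$ is finite for every closed subgroup $D\subseteq G$ whose normalizer $N$ is open.
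\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $G$ is finite, every object of the domain is a subquotient of a finite sum of copies of $\id:G\to G$, so $f_G$ is bounded. Conversely, let $B=(B_1\to B_0)$ be a bound, and let $V$ be an open normal subgroup acting trivially on $B_0$. Consider the objects $X$ such that $V$ fixes the image of $X_1\to X_0$ pointwise. They include all $B\times f_G^*I$ and are closed under subquotients, so all objects are of this kind. Applied to the identity of $G/V'$, this gives $V\subseteq V'$ for every open normal subgroup $V'$. Hence $V=1$ and $G$ is finite.

(2) By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:duality}, the kernel pair exists if and only if the product of $G$ with itself exists in $\Bis(G,G)$. The map $(g,g')\mapsto g^{-1}g'$ identifies the set of $K_0$-orbits of $G\times G$ with $G$, on which $K_1=G$ acts by conjugation. So the $K_0$-orbits of finitary points correspond to the elements of $\FC(G)$, and Lemma~\ref{lem:products} applies. If $\FC(G)=1$, the product is the diagonal, and both of its projections are isomorphisms.

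(3) \emph{Necessity.} Let $D$ have open normalizer $N$. Put
\[ L=\{(a,b)\in N\times N : ab^{-1}\in D\},\qquad P=(G\times G)/L, \]
and let $x\in P$ be the base point. Then $P$ is an object of $\Bis(G,G)$. If $f_G$ has a pullback along the gluing morphism of $T_\pt\to T_P$, then $P$ and $G$ have a product. For $n\in N$, the stabilizer of $(x,n)\in P\times G$ is
\[ \{(nbn^{-1},b) : b\in N,\ nbn^{-1}b^{-1}\in D\}. \]
So $(x,n)$ is finitary whenever $nD\in\FC(N/D)$. Two points $(x,n)$ and $(x,n')$ lie in the same $K_0$-orbit only if $n'\in Dn$. By Lemma~\ref{lem:products}, $\FC(N/D)$ is finite.

\emph{Sufficiency.} Let $g:\cF\to\Gl(T_\pt)$ be any geometric morphism. We have to show that the span~\eqref{eq:span} has a pushout. By (F2) and Proposition~\ref{prop:comonadic} we may replace $\cF_0$ and $\cF_1$ by Boolean toposes over $\B G$. These have finite hom-sets by~\eqref{eq:hom}. By Lemma~\ref{lem:galois} and~\eqref{eq:matrix} we may further assume that $\cF_n=\B K_n$, and that the morphisms to $\B G$ are given by homomorphisms $p_n:K_n\to G$ with open image. In view of~\eqref{eq:flat}, it remains to show that every $P$ in $\Bis(K_0,K_1)$ has a product with $G$.

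Fix $x\in P$. Let $L\subseteq K_0\times K_1$ be its stabilizer, and put
\[ D=p_0(L\cap K_0),\qquad \Gamma=\{h\in G : (x,h)\text{ is finitary}\}. \]
We will show that $\Gamma$ meets only finitely many cosets $Dh$. Since $P$ has finitely many $K_0$-orbits, Lemma~\ref{lem:products} then finishes the proof.

The stabilizer of $(x,h)$ is
\[ L_h=\{(k_0,k_1)\in L : p_0(k_0)=h\,p_1(k_1)\,h^{-1}\}. \]
Write $V_h$ for its image in $K_1$, so that $h\in\Gamma$ means that $V_h$ is open. Suppose $h\in\Gamma$. As $L\cap K_0$ is normal in $L$, the closed subgroup $D$ is normalized by $h\,p_1(V_h)\,h^{-1}$. This subgroup is open, because $p_1$ has open image. So the normalizer $N$ of $D$ is open, and it suffices to show that $\Gamma\cap Nh$ meets finitely many cosets of $D$, for each $h\in\Gamma$.

Let $n\in N$ with $nh\in\Gamma$. For $k_1\in V_{nh}\cap V_h$, choose $(k_0,k_1)\in L_{nh}$ and $(k_0',k_1)\in L_h$, and put $v=h\,p_1(k_1)\,h^{-1}$. Then $p_0(k_0)=nvn^{-1}$ and $p_0(k_0')=v$. Since $k_0k_0'^{-1}\in L\cap K_0$, we obtain
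\[ nvn^{-1}v^{-1}\in D. \]
The elements $v$ arising in this way form an open subgroup of $N$. Hence $Dn$ lies in the finite set $\FC(N/D)$, as required.
\end{proof}

\subsection{Examples and consequences}
Fix a prime $p$, and write $\mathrm{PSL}_2(\Z_p)$ for $\mathrm{SL}_2(\Z_p)/\{\pm1\}$.

\begin{corollary}[Answers to (Q1) and (Q2)]\label{cor:examples}\leavevmode
\begin{enumerate}
\item For $G=\Z_p$, the morphism $f_G$ has no kernel pair. In particular, $\Top$ does not have all pullbacks.
\item For $G=\Z_p\rtimes\Z_p^\times$, it has a kernel pair but does not admit base change.
\item For $G=\mathrm{PSL}_2(\Z_p)$, it is unbounded and admits base change.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Here $\FC(G)=G$ is infinite.

(2) View $G$ as the group of maps $t\mapsto at+b$. An open subgroup contains a nontrivial translation and a nontrivial dilation. Commuting with the first forces $a=1$, and commuting with the second forces $b=0$. So $\FC(G)=1$. On the other hand, the quotient of $G$ by the translations is infinite and abelian.

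(3) The infinite group $G$ is a compact $p$-adic Lie group. Its Lie algebra $\mathfrak{sl}_2(\mathbb Q_p)$ is simple, and its adjoint representation is faithful. An element with an open centralizer acts trivially on the Lie algebra, so $\FC(G)=1$.

Let $D$ be a closed subgroup with open normalizer $N$. Closed subgroups of $p$-adic Lie groups are Lie subgroups~\cite[Part~II, Chapter~V]{Ser}. The Lie algebra of $D$ is stable under the open subgroup $N$, so it is an ideal. Thus $D$ is open or finite. In the first case $N/D$ is finite. In the second case $D\subseteq\FC(G)=1$, and $\FC(N/D)=\FC(G)=1$.
\end{proof}

\begin{corollary}[Failure of descent and of stability]\label{cor:descent}
Let $G=\mathrm{PSL}_2(\Z_p)$. The hyperconnected morphism $f_G$ is not of effective descent, and one of its pullbacks is not connected.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:classification}(2), the simplicial topos of iterated kernel pairs is constant up to equivalence. So the category of descent data is the domain of $f_G$. But $f_G$ is not an equivalence, since it is unbounded.

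Let $P$ in $\Bis(G,G)$ be $G$, with the first factor acting by translation and the second acting trivially. All stabilizers in $P\times G$ are trivial, so there are no finitary points and the product is empty. As $T_\emptyset$ is the terminal functor, the pullback of $f_G$ to $\Gl(T_P)$ has domain $\B G\times\B G$. In this topos there are four maps $1\to1+1$. In $\Gl(T_P)$ there are only two, because $T_P(\emptyset)=\emptyset$ and so the subterminal objects form the chain $0<U<1$. Hence the inverse image of the pulled back morphism is not full.
\end{proof}

\section{Atomic morphisms}\label{sec:atomic}

\subsection{Orbits and labels}
Let $f:\cE\to\cS$ be atomic. We recall from~\cite{BD} and~\cite[C3.3, C3.5]{El} that $f^*$ has a left adjoint $f_!$, to be thought of as taking orbits. It satisfies Frobenius reciprocity
\begin{equation}\label{eq:frob}
f_!(A\times_{f^*K}f^*L)\cong f_!A\times_KL.
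\end{equation}
Since $f^*\Omega\cong\Omega$, pulling back along the unit $\eta:A\to f^*f_!A$ gives a natural isomorphism
\begin{equation}\label{eq:sub}
\Sub_\cS(f_!A)\cong\Sub_\cE(A).
\end{equation}
The morphism $f$ is connected if and only if $f_!1\cong1$, and then $f_!f^*\cong\id$. In general, $f$ factors as a connected atomic morphism $\cE\to\cS/f_!1$ followed by the projection to $\cS$.

\begin{lemma}[Orbits of pullbacks]\label{lem:orbits}
For every cospan $A\to C\leftarrow B$ in $\cE$, the map $f_!(A\times_CB)\to f_!A\times_{f_!C}f_!B$ is an epimorphism.
\end{lemma}

\begin{proof}
By~\eqref{eq:frob}, $f_!$ inverts the map $B\to C\times_{f^*f_!C}f^*f_!B$. By~\eqref{eq:sub}, pulling back subobjects along this map is bijective, so it is an epimorphism. Pull it back along $A\to C$, apply $f_!$, and use~\eqref{eq:frob} again.
\end{proof}

\begin{definition}[Collection]
A topos $\cS$ \emph{has collection} if for every family of objects indexed by a hom-set of $\cS$ there is one object into which all members of the family embed.
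\end{definition}

This holds if $\cS$ is locally small and cocomplete, and also if $\cS$ has finite hom-sets, by taking sums. It holds in realizability toposes, since they are locally small and any small family of objects consists of subquotients of one constant object $\nabla I$, so that its members embed into $\Pow\nabla I$. It passes from $\cS$ to $\cS/I$, by~\eqref{eq:hom} and because an embedding $K\to K'$ of an object over $I$ gives an embedding $K\to K'\times I$ over $I$.

\begin{lemma}[One object of labels suffices]\label{lem:labels}
Suppose that $\cS$ has collection. For every $A$ in $\cE$ there is an object $I$ of $\cS$ such that, for all $K$ in $\cS$, the following holds in the internal logic of $\cE$:
\begin{multline*}
\forall u\in(f^*K)^A\ \ \exists v\in(f^*I)^A\ \ \exists r\in f^*\Pow(I\times K)\\
\forall a\in A\ \ \forall k\in f^*K\ \ \big(u(a)=k\iff(v(a),k)\in r\big).
\end{multline*}
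In particular, $(f^*K)^A$ is a subquotient of $(f^*I)^A\times f^*\Pow(I\times K)$.
\end{lemma}

\begin{proof}
Let $E_K\subseteq\Pow(A\times A)$ be the image of the map that sends $u\in(f^*K)^A$ to its kernel relation. If $K$ embeds into $K'$, then $E_K\subseteq E_{K'}$. By~\eqref{eq:hom}, the subobjects of $\Pow(A\times A)$ are indexed by a hom-set of $\cS$. For each one of the form $E_K$ choose such a $K$, and let $I$ be an object into which all chosen objects embed. Then $E_K\subseteq E_I$ for every $K$.

So, internally, for each $u$ there is a $v$ with the same kernel. Take for $r$ the relation $\{(v(a),u(a)) : a\in A\}$. It is an element of $\Pow(f^*I\times f^*K)\cong f^*\Pow(I\times K)$, as $f^*$ is logical. The last claim follows because $v$ and $r$ determine $u$.
\end{proof}

\subsection{Independent powers}
In this subsection $f$ is connected and atomic, $\cS$ has collection, and $\Lambda$ is a nonempty set. We construct a topos containing $\Lambda$ independent copies of $\cE$. We use the following result on categories of partial equivalence relations. See also~\cite[Section~2]{FS} for an account from the fibered point of view.

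\begin{theorem}[Toposes from hyperdoctrines, \protect{\cite[Sections~3 and~4]{Pit02}}]\label{thm:pitts}
Let $\Pred$ be a first-order hyperdoctrine with equality on a category $\cC$ with finite products. There is an exact Heyting category $\cF$ with a finite product preserving functor $\ang{-}:\cC\to\cF$, such that $\Sub_\cF\ang A\cong\Pred(A)$ naturally in $A$ and every object of $\cF$ is a subquotient of some $\ang A$.

The category $\cF$ is a topos if the following comprehension axiom holds. For every $A$ there are $Z$ and $\varepsilon\in\Pred(A\times Z)$ such that, for all $C$ and all $\theta\in\Pred(A\times C)$, the sentence $\forall c\,\exists z\,\forall a\,(\theta(a,c)\Leftrightarrow\varepsilon(a,z))$ is valid.
\end{theorem}

Let $\cC\subseteq\cE^\Lambda$ be the full subcategory of families $A=(A_\lambda)$ in which all but finitely many members are terminal. Put
\[ O(A)=\prod_\lambda f_!A_\lambda,\qquad\Pred(A)=\Sub_\cS(O(A)). \]
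The product is finite in effect, as $f_!1\cong1$. Reindexing in $\Pred$ preserves the Heyting structure and has both adjoints. By Lemma~\ref{lem:orbits}, $O$ sends a pullback to an object covering the pullback. Hence the Beck--Chevalley condition holds for all pullback squares of $\cC$, and $\Pred$ is a first-order hyperdoctrine with equality. Let $\cF$ be the category given by Theorem~\ref{thm:pitts}.

The functor $\ang{-}$ is lex. Indeed, let $m:A'\to A$ be the equalizer of $u,v:A\to A''$. Then $m$ is a pullback of the diagonal of $A''$, and the diagonal of $A'$ is a pullback of the diagonal of $A$. The Beck--Chevalley condition for these two squares says that $\ang m$ is a monomorphism whose image is the equalizer of $\ang u$ and $\ang v$.

For $\lambda\in\Lambda$ define $\pi_\lambda^*:\cE\to\cF$ by placing an object in position $\lambda$, with $1$ elsewhere, and applying $\ang{-}$. Thus $\ang A=\prod_\lambda\pi_\lambda^*A_\lambda$. The functor $\pi_\lambda^*$ is lex, and it is bijective on subobjects by~\eqref{eq:sub}. So it is faithful and preserves first-order logic.

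On families of the form $(f^*K_\lambda)$ the hyperdoctrine is $\Sub_\cS(\prod_\lambda K_\lambda)$. First-order statements about the objects $\pi_\lambda^*f^*K$, for varying $\lambda$ and $K$, therefore have the same meaning in $\cF$ as in $\cS$. In particular, the diagonal of $K$ is the graph of a natural isomorphism $\pi_\lambda^*f^*K\cong\pi_\mu^*f^*K$. We identify these functors and call them $g^*:\cS\to\cF$. Since $O$ inverts the units $\eta$, we obtain:
\begin{equation}\label{eq:independent}
\text{each subobject of }\ang A\text{ is }\{a : (\eta(a_\lambda))_\lambda\in g^*W\}\text{ for some }W\subseteq O(A).
\end{equation}

\begin{proposition}[Independent powers]\label{prop:power}
The category $\cF$ is a topos. The functors $g^*$ and $\pi_\lambda^*$ are inverse images of geometric morphisms $g:\cF\to\cS$ and $\pi_\lambda:\cF\to\cE$, with $f\pi_\lambda\cong g$. For $A$ in $\cC$ we have
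\begin{equation}\label{eq:direct}
\pi_{\lambda*}\Pow\ang A\cong\Pow(A_\lambda\times f^*K),\qquad\text{where } K=\prod_{\mu\ne\lambda}f_!A_\mu.
\end{equation}
\end{proposition}

\begin{proof}
We verify the comprehension axiom. Let $A$ be terminal outside the finite set $J$. For $\lambda\in J$ let $I_\lambda$ be given by Lemma~\ref{lem:labels} for $A_\lambda$. The object
\[ \prod_{\lambda\in J}\pi_\lambda^*\big((f^*I_\lambda)^{A_\lambda}\big)\times g^*\Pow\Big(\prod_{\lambda\in J}I_\lambda\Big) \]
is of the form $\ang Z$. For $z=((v_\lambda),w)$, let $\varepsilon(a,z)$ be the formula $(v_\lambda(a_\lambda))_{\lambda\in J}\in w$. Here evaluation and membership are the images of those of $\cE$ and $\cS$.

Let $\theta\in\Pred(A\times C)$, where $C$ is terminal outside a finite set $J'\supseteq J$. Put $K_\lambda=f_!(A_\lambda\times C_\lambda)$. By~\eqref{eq:independent} there is $W\subseteq\prod_{\lambda\in J'}K_\lambda$ such that
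\[ \theta(a,c)\iff(\eta(a_\lambda,c_\lambda))_{\lambda\in J'}\in g^*W. \]
Argue in the internal logic of $\cF$ and fix $c$. For $\lambda\in J'\setminus J$ the element $k_\lambda=\eta(a_\lambda,c_\lambda)$ does not depend on $a$. For $\lambda\in J$, Lemma~\ref{lem:labels} applied to $u=\eta(-,c_\lambda)$ gives a first-order sentence, which $\pi_\lambda^*$ preserves. It provides $v_\lambda$ and $r_\lambda\in g^*\Pow(I_\lambda\times K_\lambda)$ with
\[ \eta(a_\lambda,c_\lambda)=k\iff(v_\lambda(a_\lambda),k)\in r_\lambda \]
for all $a_\lambda$ and $k$. In $\cS$ there is a morphism sending $\big((r_\lambda)_{\lambda\in J},(k_\lambda)_{\lambda\in J'\setminus J}\big)$ to
\[ w=\Big\{(i_\lambda)_{\lambda\in J} : \exists(k_\lambda)_{\lambda\in J}\ \Big(\bigwedge_{\lambda\in J}(i_\lambda,k_\lambda)\in r_\lambda\ \wedge\ (k_\lambda)_{\lambda\in J'}\in W\Big)\Big\}. \]
Applying its image under $g^*$ to our data gives an element $w$ with the same first-order description. Then $z=((v_\lambda),w)$ satisfies $\theta(a,c)\Leftrightarrow\varepsilon(a,z)$ for all $a$. So $\cF$ is a topos.

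Next, let $K$ be as in~\eqref{eq:direct}. By~\eqref{eq:frob} and~\eqref{eq:sub} we have, naturally in an object $X$ of $\cE$,
\[ \Sub_\cF(\pi_\lambda^*X\times\ang A)\cong\Sub_\cS\big(f_!(X\times A_\lambda)\times K\big)\cong\Sub_\cE(X\times A_\lambda\times f^*K). \]
Thus $\Hom(\pi_\lambda^*-,\Pow\ang A)$ is represented by $\Pow(A_\lambda\times f^*K)$. Any object $Y$ of $\cF$ is a subquotient of some $\ang A$, so it embeds into $\Pow\ang A$. It is then the equalizer of two maps $\Pow\ang A\to\Omega=\Pow\ang1$. Hence $\Hom(\pi_\lambda^*-,Y)$ is an equalizer of representable functors and is representable. So $\pi_\lambda^*$ has a right adjoint, and so does $g^*\cong\pi_\lambda^*f^*$.
\end{proof}

\subsection{The converse of the Giraud--Diaconescu theorem}

\begin{theorem}[Base change for atomic morphisms]\label{thm:atomic}
Let $\cS$ be a topos with collection and $f:\cE\to\cS$ an atomic morphism. Then the following are equivalent:
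\begin{enumerate}
\item The morphism $f$ is bounded.
\item The morphism $f$ admits base change.
\item For every $g:\cF\to\cS$ there is a span $\cE\leftarrow\cQ\to\cF$ through which every cone over $f$ and $g$ factors, as a span and up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is (F1), and $(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. A cone over $\cS/f_!1$ is also a cone over $\cS$, so (3) passes to the connected morphism $\cE\to\cS/f_!1$. If that morphism is bounded, so is $f$. We may thus assume that $f$ is connected.

Choose $\Lambda$ of larger cardinality than every hom-set of $\cS$, and let $\cF$ be the topos of Proposition~\ref{prop:power}. By (3) there are $a:\cQ\to\cE$ and $b:\cQ\to\cF$, and morphisms $s_\lambda:\cF\to\cQ$ for $\lambda\in\Lambda$, such that
\[ as_\lambda\cong\pi_\lambda,\qquad bs_\lambda\cong\id_\cF. \]
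By~\eqref{eq:hom}, $\cQ$ has fewer than $|\Lambda|$ local operators. By (F3) there are therefore $\lambda\ne\mu$ such that $s_\lambda^*$ and $s_\mu^*$ invert the same monomorphisms. Applying this to equalizers, we see that they identify the same parallel pairs of morphisms.

Put $Y=s_{\lambda*}\Omega$ and choose an embedding $s_\mu^*Y\to\Pow\ang B$ with $B$ in $\cC$. We claim that every object $X$ of $\cE$ embeds into $\Pow(B_\mu\times f^*K)$ for some $K$ in $\cS$.

Consider the object $a^*X\times b^*\pi_\lambda^*X$ of $\cQ$. Its image under $s_\lambda^*$ is $\pi_\lambda^*X\times\pi_\lambda^*X$. The equality predicate on the latter transposes to a map
\[ \chi:a^*X\times b^*\pi_\lambda^*X\longrightarrow Y. \]
Applying $s_\mu^*$ gives a map $\pi_\mu^*X\times\pi_\lambda^*X\to s_\mu^*Y\subseteq\Pow\ang B$. Let
\[ \chi':\pi_\mu^*X\longrightarrow\Pow(\pi_\lambda^*X\times\ang B)=\Pow\ang{B'} \]
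be its exponential transpose. Since $\lambda\ne\mu$, we have $B'_\mu=B_\mu$. By~\eqref{eq:direct}, $\chi'$ factors through $\pi_\mu^*u$ for a map
\[ u:X\longrightarrow\pi_{\mu*}\Pow\ang{B'}\cong\Pow(B_\mu\times f^*K). \]

Let $r_1,r_2:R\to X$ be the kernel pair of $u$. The two maps
\[ \chi\circ(a^*r_n\times\id):a^*R\times b^*\pi_\lambda^*X\longrightarrow Y\qquad(n=1,2) \]
are identified by $s_\mu^*$, and hence by $s_\lambda^*$. Composing with the counit $s_\lambda^*Y\to\Omega$, we find that in $\cF$
\[ x_1=y\iff x_2=y\qquad\text{for all }(x_1,x_2)\in\pi_\lambda^*R\text{ and }y\in\pi_\lambda^*X. \]
Taking $y=x_1$ gives $\pi_\lambda^*r_1=\pi_\lambda^*r_2$. As $\pi_\lambda^*$ is faithful, $r_1=r_2$. So $u$ is a monomorphism, which proves the claim.

Since $f^*$ is logical, $\Pow(B_\mu\times f^*K)\cong(f^*\Pow K)^{B_\mu}$. Let $I$ be given by Lemma~\ref{lem:labels} for $B_\mu$. Then $X$ is a subquotient of $(f^*I)^{B_\mu}\times f^*\Pow(I\times\Pow K)$. Neither $B_\mu$ nor $I$ depends on $X$, so $(f^*I)^{B_\mu}$ is a bound for $f$.
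\end{proof}

\begin{corollary}[No products]\label{cor:products}
There are toposes $\cE$ and $\cF$ over $\Set$ which have neither a pullback over $\Set$, nor a comma object over $\Set$, nor a product in $\Top$.
\end{corollary}

\begin{proof}
Let $\cE$ be the category of $\Z$-sets on which some subgroup $n\Z\ne0$ acts trivially. It is closed under finite limits and power objects among all $\Z$-sets. So it is a topos, and it is atomic over $\Set$. If $n\Z$ acts trivially on $B$, it acts trivially on all subquotients of copowers of $B$. Hence $\cE$ is unbounded, and condition~(3) of Theorem~\ref{thm:atomic} fails for some $\cF$. Each of the three limits would provide a span as in that condition.
\end{proof}

In this case $\Lambda$ can be taken to be the class of ordinals of $\Set$, so that $\cE$ and $\cF$ are locally small categories of the same size as $\Set$.

\subsection{Toposes over finite sets}
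Over $\Fin$ the description of lex functors in Section~\ref{sec:profinite} allows us to remove the atomicity hypothesis.

\begin{theorem}[Base change over finite sets]\label{thm:finset}
A geometric morphism $\cE\to\Fin$ admits base change if and only if it is bounded.
\end{theorem}

\begin{proof}
One direction is (F1). For the other, let $\cE'\to\cE$ be a localic surjection with $\cE'$ Boolean. By (F1) and pasting of pullbacks, $\cE'\to\Fin$ admits base change. By~\eqref{eq:hom} and Lemma~\ref{lem:galois} we have $\cE'\simeq\B K_1\times\dots\times\B K_m$, so $\cE'$ is atomic over $\Fin$. By Theorem~\ref{thm:atomic} it is bounded. An open normal subgroup of $K_a$ that acts trivially on a bound acts trivially on all finite $K_a$-sets, so each $K_a$ is finite. The forgetful functors therefore give a surjection $\Fin^m\to\cE'$. Let $e:\Fin^m\to\cE$ be the composite surjection.

By~\eqref{eq:matrix} and Proposition~\ref{prop:duality} for trivial groups, the lex comonad $e^*e_*$ has the form $(X_a)_a\mapsto\big(\prod_aX_a^{P_{ab}}\big)_b$ with finite sets $P_{ab}$. Hence it has a left adjoint. Its coalgebras are then the algebras of the adjoint monad~\cite[V.8]{MM}, so $e^*$ has a left adjoint $e_!$.

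As $e^*$ is faithful, every $X$ is a quotient of $e_!e^*X$. The object $e^*X$ is a summand of a finite sum of copies of $1$, so $e_!e^*X$ is a summand of a finite sum of copies of $e_!1$. Thus $e_!1$ is a bound.
\end{proof}

\end{document}
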